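\documentclass[11pt]{amsart}
\usepackage[left=1.25in,right=1.25in]{geometry}
\usepackage{amsthm,amsmath,amssymb,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem{quest}[theorem]{Question}
\newtheorem{defin}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\sign}{sign}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mc}{\mathcal}
\newcommand{\eps}{\varepsilon}

\title{Diameters of cocircuit graphs and separation defects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study the diameter of the cocircuit graph of an oriented matroid of rank $r$ on $n$ elements. We disprove the folklore conjecture, recorded by Adler--De Loera--Klee--Zhang \cite{adkz}, that this diameter is at most $n-r+2$. Our counterexamples are generic real hyperplane arrangements, and they exceed the conjectured bound by an amount linear in $\min(r,n-r)$. We also lower the leading constant of the known upper bounds in every fixed rank $r\geq4$.
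\end{abstract}

\maketitle

\section{Introduction}
An arrangement of $n$ linear hyperplanes in $\R^r$ cuts the unit sphere into cells. The vertices and edges of this decomposition form the \emph{cocircuit graph} $G^*(M)$ of the associated oriented matroid $M$, and the same graph is defined for non-realizable oriented matroids. It contains the graph of every cell of the arrangement, and its diameter has been studied in connection with the simplex and criss-cross methods of linear programming.

If $M$ is uniform, then antipodal vertices of $G^*(M)$ are at distance exactly $n-r+2$. An old folklore conjecture says that no pair is farther apart.

\begin{conj}[See Adler--De Loera--Klee--Zhang \cite{adkz}]
\label{conj:main}
Every oriented matroid $M$ of rank $r$ on $n$ elements satisfies $\diam(G^*(M))\leq n-r+2$.
\end{conj}

The conjecture holds for $r\leq 3$ (see \cite{bff,finschi}), and it was proved in \cite{adkz} for $n-r\leq4$ and, by computer, for $n\leq9$. Although it resembles the Hirsch conjecture, Santos's counterexample \cite{santos} to the latter does not refute it directly, since a path in $G^*(M)$ may leave a cell and return by a shortcut. As observed in \cite{adkz}, the non-Hirsch polytope of Matschke--Santos--Weibel \cite{msw} yields two non-antipodal vertices at distance at least $n-r+2$, which is one short of a counterexample. Our first main result shows that Conjecture~\ref{conj:main} is false.

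\begin{theorem}
\label{thm:counterexample}
There is a realizable uniform oriented matroid $M$ of rank $41$ on $80$ elements with $\diam(G^*(M))\geq42$.
\end{theorem}

Our second main result shows that the conjecture cannot be repaired by an additive constant, or by any error term $o(n)$.

\begin{theorem}
\label{thm:linear}
Let $k\geq1$, $r\geq40k+2$, and $n-r+1\geq40k$. There is a realizable uniform oriented matroid $M$ of rank $r$ on $n$ elements with
\begin{equation}
\label{eq:linear}
\diam(G^*(M))\geq n-r+1+k.
\end{equation}
\end{theorem}

For example, $(n,r)=(80k+1,40k+2)$ gives diameter at least $41k$, where the conjectured bound is $40k+1$.

In the other direction, Finschi \cite{finschi} proved an upper bound of order $r(n-r)$, which was refined in \cite{adkz}. For fixed $r$ and large $n$, both bounds are at least $\frac12(r-1)n-O(1)$. We replace the coefficient $\frac12(r-1)$ by $\frac18(3r-2)$.

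\begin{theorem}
\label{thm:upper}
Let $M$ be an oriented matroid of rank $r\geq3$ on $n$ elements, and let $t=\min(r-1,n-r+1)$. Then
\[
\diam(G^*(M))\leq\max\left(1,\frac{3t+1}{8}\right)(n-r+2).
\]
\end{theorem}

\begin{remark}
It remains open whether $\diam(G^*(M))=O(n)$, and Conjecture~\ref{conj:main} remains open in ranks $4$ through $40$ (see Section~\ref{sec:comments}).
\end{remark}

Our approach to the lower bounds resembles work of Gaetz--Gao \cite{gaetz-gao} on graphs of reduced words, which builds on Reiner--Roichman \cite{reiner-roichman}. There, distances are compared with the sizes of separation sets, these are counted one small subsystem at a time, and the difference between the two quantities is tracked explicitly. We use similar bookkeeping with blocks of hyperplanes in place of root subsystems, and we force the difference to be large. Products were already used by Santos \cite{santos} to amplify the failure of the Hirsch conjecture for polytopes. The new difficulty here is to control paths which leave the polytope.

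Section~\ref{sec:background} reviews cocircuit graphs, separation sets, and the polytope from \cite{msw}. Section~\ref{sec:lower} proves Theorems~\ref{thm:counterexample} and~\ref{thm:linear}, and Section~\ref{sec:comments} describes the limits of the method. Section~\ref{sec:upper} proves Theorem~\ref{thm:upper} by averaging over antipodes, as is done for reduced words in \cite{reiner-roichman,gaetz-gao}.

\section{Background}
\label{sec:background}

\subsection{Cocircuit graphs}
We refer to \cite{om} for oriented matroids. Let $M$ be a uniform oriented matroid of rank $r$ on a set $E$ of size $n$. Its \emph{cocircuits} are sign vectors $X\in\{+,0,-\}^E$ whose zero sets $X^0$ have size $r-1$. Each subset of size $r-1$ is the zero set of exactly two cocircuits, $X$ and $-X$. Cocircuits $X$ and $Y$ are adjacent in $G^*(M)$ if $|X^0\cap Y^0|=r-2$ and no element has opposite nonzero signs in $X$ and $Y$. We write $d(X,Y)$ for the distance in this graph.

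A family $(f_e)_{e\in E}$ of linear forms on $\R^r$ is \emph{generic} if any $r$ of them are independent. It then defines a realizable uniform oriented matroid. The cocircuits are the vectors $(\sign f_e(p))_{e\in E}$, where $p\neq0$ is a common zero of $r-1$ of the forms. Our examples will be perturbations of non-generic families.

\begin{lemma}
\label{lem:perturb}
Let $(f_e)$ be any family of linear forms on $\R^r$. Every generic family $(f'_e)$ sufficiently close to it has the following properties.
\begin{itemize}
\item[(a)] For each cocircuit $Z$ of $(f'_e)$ there is a point $p\neq0$ with $\sign f_e(p)\in\{0,Z_e\}$ for all $e$. We call $p$ a \emph{limit point} of $Z$.
\item[(b)] If exactly $r-1$ of the $f_e$ vanish at a point $p\neq0$ and these are independent, then $(\sign f_e(p))_e$ is a cocircuit of $(f'_e)$.
\end{itemize}
\end{lemma}
\begin{proof}
Suppose that $Z$ is a cocircuit for a sequence of generic families converging to $(f_e)$. The corresponding unit vectors have an accumulation point, which is a limit point of $Z$. As there are finitely many sign vectors, (a) follows. In (b), the common kernel of the $r-1$ forms varies continuously with the family, so the other signs persist.
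\end{proof}

\subsection{Separation sets}
Each step of a path in $G^*(M)$ adds exactly one element to the zero set. We say that the step \emph{enters} this element. A nonzero sign can change only when its element is entered. Hence a path from $X$ to $Y$ enters every element of the \emph{separation set}
\[
L(X,Y)\coloneqq\{e\in E \mid X_e\neq0\text{ and }Y_e\neq X_e\}.
\]

\begin{defin}
Fix a path from $X$ to $Y$. The \emph{defect} $\delta(e)\geq0$ of $e\in E$ is the number of steps entering $e$, reduced by one if $e\in L(X,Y)$. For $B\subseteq E$ we set $\delta(B)=\sum_{e\in B}\delta(e)$.
\end{defin}

\begin{ex}
\label{ex:antipodal}
We have $|L(X,-X)|=n-r+1$. A path from $X$ to $-X$ removes some element of $X^0$ from the zero set and must enter it again, so its total defect is at least one. Keeping $r-2$ of the zeros fixed gives a cycle of length $2(n-r+2)$ through $X$ and $-X$. Thus $d(X,-X)=n-r+2$.
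\end{ex}

\begin{lemma}
\label{lem:confine}
If $\delta(e)=0$, then $Z_e\in\{X_e,0,Y_e\}$ for every cocircuit $Z$ on the path.
\end{lemma}
\begin{proof}
Suppose $Z_e\notin\{X_e,0,Y_e\}$. Then $e$ is entered after $Z$. If $X_e=0$, then $e\notin L(X,Y)$, so $\delta(e)\geq1$. If $X_e\neq0$, then $e$ is also entered before $Z$, and again $\delta(e)\geq1$.
\end{proof}

\subsection{A non-Hirsch polytope}
The only external input to our lower bounds is the following theorem.

\begin{theorem}[Matschke--Santos--Weibel \cite{msw}]
\label{thm:msw}
There is a $20$-dimensional polytope with $40$ facets and two vertices $u,v$ such that every facet contains exactly one of $u$ and $v$, and every edge path from $u$ to $v$ has length at least $21$.
\end{theorem}

We need a realization which stays bounded when any one facet is removed. The proof uses the usual normalization of a Gale diagram to the unit sphere (see \cite[Lecture 6]{ziegler}).

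\begin{prop}
\label{prop:gadget}
There are linear forms $g_1,\ldots,g_{40}$ in the variables $(s,x)\in\R\times\R^{20}$ such that:
\begin{itemize}
\item[(i)] the family $s,g_1,\ldots,g_{40}$ is generic;
\item[(ii)] $s>0$ at every nonzero point where at most one $g_j$ is negative;
\item[(iii)] $P\coloneqq\{x \mid g_j(1,x)\geq0\text{ for all }j\}$ is a simple polytope with vertices $u,v$ as in Theorem~\ref{thm:msw}.
\end{itemize}
\end{prop}
\begin{proof}
The vertices $u$ and $v$ in Theorem~\ref{thm:msw} lie on $20$ facets each, so they are simple. A small generic translation of the facets makes the whole polytope simple. It refines the normal fan, so it does not decrease the distance from $u$ to $v$. Small perturbations of a simple polytope preserve its graph. We may therefore assume that the cone over the polytope is defined by a generic family $g_1,\ldots,g_{40}$ on $\R^{21}$.

Choose $b_1,\ldots,b_{40}\in\R^{19}$ such that the image of $(g_1,\ldots,g_{40})$ is the set of $y\in\R^{40}$ with $\sum_jy_jb_j=0$. By genericity any $19$ of the $b_j$ are independent, so none is zero and no two are parallel. Put $s=\sum_j\|b_j\|g_j$, using the Euclidean norm. Let $p\neq0$ and $y_j=g_j(p)$. If no $y_j$ is negative, then $s(p)>0$. If $y_j$ is the only negative entry, then
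\[
|y_j|\,\|b_j\|=\Big\|\sum_{i\neq j}y_ib_i\Big\|<\sum_{i\neq j}y_i\|b_i\|,
\]
because equality would make some $b_i$ parallel to $b_j$. So again $s(p)>0$, which proves (ii).

By compactness, (ii) survives a small perturbation of $s$, and we use one to obtain (i). Complete $s$ to a coordinate system $(s,x)$. The section $s=1$ of the cone has the same graph as the original polytope, giving (iii).
\end{proof}

\section{Lower bounds}
\label{sec:lower}

Both lower bounds follow the same plan. We choose cocircuits $X,Y$ whose separation set has the largest possible size $n-r+1$, and we partition $E$ into \emph{blocks}. Every path from $X$ to $Y$ then has length
\begin{equation}
\label{eq:length}
|L(X,Y)|+\sum_{B}\delta(B)=n-r+1+\sum_B\delta(B).
\end{equation}
We show that if the total defect is small, then each copy of $P$ contributes at least one to the sum.

Our spaces have coordinates $s,x_1,x_2,\ldots$ with $x_i\in\R^{20}$, and possibly further coordinates. The $i$-th \emph{polytope block} consists of the forms $g_j(s,x_i)$ for $1\leq j\leq40$. On this block, $X$ will have the signs of $(s,x_i)=(1,u)$ and $Y$ those of $(1,v)$. Thus $X$ and $Y$ are nonnegative on the block, and $20$ of its elements lie in $L(X,Y)$.

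\begin{lemma}
\label{lem:block}
Consider a path from $X$ to $Y$ in a generic perturbation, as in Lemma~\ref{lem:perturb}, of a family containing a polytope block $B$. Suppose that every cocircuit $Z$ on the path has $|Z^0\cap B|=20$ and has a limit point with $s>0$. Then $\delta(B)\geq1$.
\end{lemma}
\begin{proof}
Suppose $\delta(B)=0$. By Lemma~\ref{lem:confine}, each $Z$ on the path is nonnegative on $B$. At its limit point, $x_i/s$ is therefore a point of $P$ on the $20$ facets indexed by $Z^0\cap B$, and so is a vertex of $P$.

Since $|Z^0\cap B|$ is constant, this vertex changes only when an element of $B$ is entered, which happens exactly $20$ times. Each change exchanges a single facet. Two vertices of the simple polytope $P$ with $19$ common facets are adjacent. We obtain an edge path of length $20$ from $u$ to $v$, a contradiction.
\end{proof}

\subsection{The folklore conjecture}

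\begin{proof}[Proof of Theorem~\ref{thm:counterexample}]
Take two polytope blocks in the coordinates $(s,x_1,x_2)\in\R^{41}$, and let $M$ be given by a sufficiently small generic perturbation of these $80$ forms. By Lemma~\ref{lem:perturb}(b), the sign vectors $X$ of $(1,u,u)$ and $Y$ of $(1,v,v)$ are cocircuits of $M$. We have $|L(X,Y)|=40$.

Suppose that some path from $X$ to $Y$ has length at most $41$. By (\ref{eq:length}) its total defect is at most one. Let $Z$ be a cocircuit on the path, with limit point $(s,x_1,x_2)$. Since $X$ and $Y$ are nonnegative, Lemma~\ref{lem:confine} shows that $Z$ has at most one negative entry. At least one of $(s,x_1)$ and $(s,x_2)$ is nonzero, so $s>0$ by Proposition~\ref{prop:gadget}(ii).

It follows from Proposition~\ref{prop:gadget}(i) that at most $20$ forms of each block vanish at the limit point. As $|Z^0|=40$, each block contains exactly $20$ elements of $Z^0$. Lemma~\ref{lem:block} now gives both blocks positive defect, a contradiction. Hence $d(X,Y)\geq42$.
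\end{proof}

\subsection{Linear excess}
\label{sub:linear}
The same proof does not work with many copies of $P$. By spending a bounded amount of defect in one block, a path might reach the hyperplane $s=0$. There all the other copies of $P$ collapse to a point, and the perturbation may provide shortcuts through every one of them. We prevent this by adding blocks which keep the path away from $s=0$ without wasting any elements. The result is close in spirit to the deformed products of Amenta--Ziegler \cite{amenta-ziegler}.

Fix $k,n,r$ as in Theorem~\ref{thm:linear}, and set
\[
D=r-1,\qquad m=20k,\qquad q=D-40k\geq1.
\]
Choose positive integers $t_1,\ldots,t_q$ with $\sum_i(t_i-1)=n-r+1-40k$. We use coordinates $(s,\xi)\in\R\times\R^D$, where
\[
\xi=(x_1,\ldots,x_k,\;z_1,\ldots,z_m,\;w_1,\ldots,w_q),
\]
with $x_i\in\R^{20}$ and $z_i,w_i\in\R$. Given linear forms $c_1,\ldots,c_m$ on $\R^D$ and a number $\eps>0$, we take the following blocks.

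\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|}
\hline
Type of block & Number & Coordinates & Forms\\ \hline
polytope & $k$ & $x_i$ & $g_j(s,x_i)$ for $1\leq j\leq40$\\ \hline
guard & $m$ & $z_i$ & $z_i$ and $s+\eps c_i(\xi)-z_i$\\ \hline
padding & $q$ & $w_i$ & $w_i-as$ for $a=0,\ldots,t_i-1$\\ \hline
\end{tabular}
\end{center}

There are $80k+\sum_it_i=n$ forms in total. The padding blocks serve only to reach the given values of $n$ and $r$.

Call a set $\mc B$ of blocks \emph{small} if $|\mc B|\leq k-1$. Let $V_{\mc B}\subseteq\R^D$ be the subspace on which the coordinates of all blocks outside $\mc B$ vanish. Let $\mc W$ be the finite family of subspaces of $\R^D$ cut out by subsets of the forms $g_j(0,x_i)$, $z_i$, and $w_i$. We choose the $c_i$ by means of the alternating moment curve, following Gale \cite{gale}.

\begin{lemma}
\label{lem:guards}
There are linear forms $c_1,\ldots,c_m$ and a constant $\eta>0$ such that:
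\begin{itemize}
\item[(a)] if $\mc B$ is small and $\xi\in V_{\mc B}$, then $c_i(\xi)\leq-\eta\|\xi\|$ for some guard $i$ outside $\mc B$;
\item[(b)] if $W\in\mc W$, then no point of $W$ satisfies more than $\dim W$ of the equations $c_i=-1$.
\end{itemize}
\end{lemma}
\begin{proof}
Write $\xi=(\xi_1,\ldots,\xi_D)$, and first take $c_i(\xi)=(-1)^i\sum_{j=1}^D i^j\xi_j$. Let $\mc B$ be small and nonempty, let $b$ be the number of guards in it, and let $h=\dim V_{\mc B}$. Then $h\leq b+20(k-1-b)$, so $m-2b\geq h+1$.

Deleting one term from a sequence of integers shortens its longest subsequence of alternating parity by at most two. Hence there are guards $i_0<\cdots<i_h$ outside $\mc B$ whose indices alternate in parity. Form the $(h+1)\times h$ matrix with entries $i_l^{\,j}$, where $j$ runs over the coordinates of $V_{\mc B}$. Its maximal minors are generalized Vandermonde determinants, and so are positive. By Cramer's rule, the restrictions of $c_{i_0},\ldots,c_{i_h}$ to $V_{\mc B}$ satisfy a linear relation with positive coefficients. They also span the dual of $V_{\mc B}$. So at each nonzero $\xi\in V_{\mc B}$, one of them is negative.

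Compactness now gives (a), and (a) persists, with a smaller $\eta$, under small perturbations of the $c_i$. For fixed $W$ and a fixed set of $\dim W+1$ guards, a common solution in $W$ of the equations $c_i=-1$ forces a determinant to vanish. This determinant is a nonzero polynomial in the coefficients of the $c_i$. A generic small perturbation therefore satisfies (b) as well.
\end{proof}

Fix such forms $c_i$. We say that a point $(s,\xi)$ is \emph{confined} in a block if it satisfies the corresponding condition below:
\begin{equation}
\label{eq:confined}
\begin{aligned}
\text{polytope block:}&\quad g_j(s,x_i)\geq0\text{ for all }j,\\
\text{guard block:}&\quad 0\leq z_i\leq s+\eps c_i(\xi),\\
\text{padding block:}&\quad 0\leq w_i\leq(t_i-1)s.
\end{aligned}
\end{equation}

\begin{prop}
\label{prop:key}
The following holds for all sufficiently small $\eps>0$. Let $\mc B$ be small, and let $p=(s,\xi)\neq0$ be confined in every block outside $\mc B$. Then:
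\begin{itemize}
\item[(a)] $s>0$;
\item[(b)] if $A$ is a set of $D$ forms of the family which vanish at $p$, then every polytope block outside $\mc B$ contains exactly $20$ elements of $A$.
\end{itemize}
\end{prop}
\begin{proof}
Below, $C_1,C_2,\ldots$ are positive constants independent of $\eps\leq1$, $\mc B$, and $p$.

(a) Some polytope block lies outside $\mc B$, so $s\geq0$ by Proposition~\ref{prop:gadget}(ii). Write $\xi=\xi'+\xi''$, where $\xi'\in V_{\mc B}$ and $\xi''$ is supported on the other blocks. Since $P$ is bounded, (\ref{eq:confined}) gives
\begin{equation}
\label{eq:good-part}
\|\xi''\|\leq C_1\big(s+\eps\|\xi\|\big).
\end{equation}
Apply Lemma~\ref{lem:guards}(a) to $\xi'$. The guard $i$ that it provides lies outside $\mc B$, so
\[
0\leq s+\eps c_i(\xi)\leq s-\eta\eps\|\xi'\|+C_2\eps\|\xi''\|.
\]
Together with (\ref{eq:good-part}), this yields
\[
\eps\|\xi\|\leq\eps\|\xi'\|+\eps\|\xi''\|\leq C_3s+C_3\eps\|\xi''\|\leq C_4s+C_4\eps^2\|\xi\|.
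\]
If $C_4\eps\leq\frac12$, we conclude that
\begin{equation}
\label{eq:scale}
\eps\|\xi\|\leq2C_4s.
\end{equation}
Since $p\neq0$, it follows that $s>0$.

(b) Rescale $p$ so that $s=1$. Then $A$ contains at most $20$ forms from each polytope block and at most one from each padding block. Let $a$ be the number of guards with both forms in $A$.

Suppose that (b) fails for a sequence of values $\eps\to0$. Passing to a subsequence, we may assume that $\mc B$ and the index set $A$ are fixed, as is a polytope block $B_0\notin\mc B$ with $|A\cap B_0|<20$. By (\ref{eq:scale}), we may also assume that $\eps\xi$ converges to some $y\in\R^D$. The point $y$ satisfies the following linear equations.
\begin{itemize}
\item For each form $g_j(s,x_i)$ in $A$, it satisfies $g_j(0,x_i)=0$.
\item For each padding block meeting $A$, it satisfies $w_i=0$, since the coordinate $w_i$ of $\xi$ is bounded.
\item For each guard meeting $A$, it satisfies $z_i=0$. Indeed, the coordinate $z_i$ of $\xi$ is $0$ or $1+\eps c_i(\xi)$, and this is bounded by (\ref{eq:scale}).
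\end{itemize}
These are $D-a$ equations, and they are independent by Proposition~\ref{prop:gadget}(i).

The coordinates of $\xi$ in $B_0$ lie in $P$, so all $20$ coordinates of $y$ in $B_0$ vanish. Since $|A\cap B_0|<20$, this gives at least one further independent equation. Hence $y$ lies in a subspace $W\in\mc W$ with $\dim W<a$.

On the other hand, each of the $a$ guards with both forms in $A$ has $1+\eps c_i(\xi)=0$, and so $c_i(y)=-1$. This contradicts Lemma~\ref{lem:guards}(b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Fix $\eps>0$ small enough for Proposition~\ref{prop:key}, and consider two points with $s=1$:
\begin{itemize}
\item the first has $x_i=u$, $z_i=0$, and $w_i=0$ for all $i$;
\item the second has $x_i=v$, $z_i=1+\eps c_i(\xi)$, and $w_i=t_i-1$ for all $i$.
\end{itemize}
For small $\eps$, the equations for the $z_i$ at the second point have a unique solution, and each $z_i$ is close to $1$. At each of the two points exactly $D$ forms vanish, and these are independent. Let $M$ be given by a sufficiently small generic perturbation of the family. By Lemma~\ref{lem:perturb}(b), the sign vectors $X$ and $Y$ of the two points are cocircuits of $M$.

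The set $L(X,Y)$ contains $20$ elements of each polytope block, one element of each guard, and $t_i-1$ elements of the $i$-th padding block. Thus
\[
|L(X,Y)|=20k+m+\sum_i(t_i-1)=n-r+1.
\]

Suppose that some path from $X$ to $Y$ has total defect at most $k-1$. Then the set $\mc B$ of blocks with positive defect is small. Let $Z$ be a cocircuit on the path, with limit point $p$. By Lemma~\ref{lem:confine}, $p$ is confined in every block outside $\mc B$.

Choose a polytope block $B\notin\mc B$, which is possible because there are $k$ polytope blocks. Proposition~\ref{prop:key}, applied with $A=Z^0$, shows that $p$ has $s>0$ and that $|Z^0\cap B|=20$. This holds for every $Z$ on the path, so Lemma~\ref{lem:block} gives $\delta(B)\geq1$, a contradiction.

Every path from $X$ to $Y$ therefore has total defect at least $k$, and (\ref{eq:linear}) follows from (\ref{eq:length}).
\end{proof}

\section{Comments on the limits of the method}
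\label{sec:comments}

\subsection{Small rank}
The constants $41$ and $40$ in our theorems come from the dimension of $P$. Suppose that Theorem~\ref{thm:msw} holds for a $d$-polytope with $2d$ facets, with $d+1$ in place of $21$. The same proofs then give a counterexample of rank $2d+1$, and Theorem~\ref{thm:linear} with $2d$ in place of $40$. A counterexample in rank $4$, the first open case, would need a different source of defect, since $3$-polytopes satisfy the Hirsch bound.

\subsection{Linear upper bounds}
Each copy of $P$ takes up $20$ dimensions and is shown to contribute only one unit of defect. The excess that we obtain is therefore $O(r)$, and the following question is left open.

\begin{quest}[See Finschi \cite{finschi}]
Is there an absolute constant $C$ such that $\diam(G^*(M))\leq C(n-r+2)$ for every oriented matroid $M$ of rank $r$ on $n$ elements?
\end{quest}

Theorem~\ref{thm:linear} shows that any such constant is at least $41/40$, even for realizable $M$.

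\section{Upper bounds}
\label{sec:upper}

It is proved in \cite{adkz} that for every oriented matroid there is a uniform one, of the same rank and on the same number of elements, whose cocircuit graph has at least as large a diameter. We may therefore assume that $M$ is uniform. Write $N=n-r+2$. The point of the next lemma is that, in rank three, $Y$ and $-Y$ cannot both be far from $X$.

\begin{lemma}
\label{lem:local}
Let $X,Y$ be cocircuits of $M$, and let $j=|X^0\setminus Y^0|$.
\begin{itemize}
\item[(a)] If $j=1$, then $d(X,Y)+d(X,-Y)\leq N$.
\item[(b)] If $j=2$, then $d(X,Y)\leq N-1$ and $d(X,Y)+d(X,-Y)\leq\frac12(3N-1)$.
\end{itemize}
\end{lemma}
\begin{proof}
Contract $X^0\cap Y^0$. The cocircuit graph of the contraction is a subgraph of $G^*(M)$ containing $\pm X$ and $\pm Y$. In case (a) it is a cycle of length $2N$ on which $Y$ and $-Y$ are opposite, and the claim follows.

In case (b), the contraction is represented by a simple arrangement of $N+1$ pseudocircles on the $2$-sphere \cite{om}. Four of these pass through $X$ or $Y$. Among the other $N-3$, let $\sigma$ be the number on which $X$ and $Y$ have opposite signs. Delete these $\sigma$ pseudocircles. Then $X$ and $Y$ are corners of a common polygonal cell of the remaining arrangement, and this cell has at most $N+1-\sigma$ sides.

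Each deleted pseudocircle meets the cell in a single arc, so it crosses the boundary twice. The boundary is thus a cycle in $G^*(M)$, of length at most $N+1+\sigma$, through $X$ and $Y$. Hence
\[
d(X,Y)\leq\tfrac12(N+1+\sigma)\leq N-1.
\]
Replacing $Y$ by $-Y$ replaces $\sigma$ by $N-3-\sigma$. Adding the two bounds proves the second inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $X,Y$ be cocircuits and let $j=|X^0\setminus Y^0|$, so that $j\leq t$. If $j\leq2$, then $d(X,Y)\leq N$ by Example~\ref{ex:antipodal} and Lemma~\ref{lem:local}.

Suppose $j\geq3$, and put $h=\lceil j/2\rceil\geq2$. Choose sets $A_0=X^0,A_1,\ldots,A_h=Y^0$ of size $r-1$ such that each is obtained from the previous one by exchanging two elements, except that the last exchange involves one element if $j$ is odd. Let $Z_0=X$ and $Z_h=Y$. For $0<i<h$, choose $Z_i$ independently and uniformly from the two cocircuits with zero set $A_i$.

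Since $h\geq2$, each pair $Z_{i-1},Z_i$ has at least one random member. Negation is an automorphism of $G^*(M)$, so the expected value of $d(Z_{i-1},Z_i)$ is half of the corresponding sum in Lemma~\ref{lem:local}. It is therefore at most $\frac34N$ for an exchange of two elements, and at most $\frac12N$ for an exchange of one. The triangle inequality gives
\[
d(X,Y)\leq
\begin{cases}
\frac j2\cdot\frac34N=\frac{3j}{8}N&\text{if $j$ is even},\\[3pt]
\frac{j-1}{2}\cdot\frac34N+\frac12N=\frac{3j+1}{8}N&\text{if $j$ is odd}.
\end{cases}
\]
In both cases $d(X,Y)\leq\frac{3t+1}{8}N$.
\end{proof}

In particular, $\diam(G^*(M))\leq\frac54(n-2)$ for every oriented matroid $M$ of rank $4$.

\end{document}
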